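\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\udimb}{\overline{dim}_B}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of the H\"older covering theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.~Rossi and P.~Shmerkin bounded the Hausdorff dimension of the set of planes along which a set of small box dimension fails to lie on a H\"older graph. We obtain their theorem, with the same exponents, from one application of the $5r$-covering lemma to the difference set. The argument also gives a tail bound for the H\"older constant and an endpoint case.
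\end{abstract}

\maketitle

\section{Introduction}

Along which $k$-planes $V$ can a set $A\subset\R^d$ be projected so that its points are recovered from their images in a H\"older continuous way? Typical projections of a small set are injective by a theorem of Ma\~n\'e \cite{Mane}, and H\"older inverses were obtained by Ben-Artzi, Eden, Foias and Nicolaenko \cite{BEFN} and by Foias and Olson \cite{FO}. Hunt and Kaloshin \cite{HK} showed that almost every projection works, with any positive exponent below $1-2\udimb(A)/(d-k)$, where $\udimb$ is the upper box dimension. Rossi and Shmerkin \cite[Theorem 2.1]{RS} then estimated the Hausdorff dimension of the exceptional planes, and proved that their estimate is sharp for $k=1$. A recent account of the subject is in \cite{BGS}.

This note gives a simpler proof of the full Rossi--Shmerkin theorem, stated below as Theorem \ref{thm:main}. The only earlier proof we know is the original one. It covers $A$ at every dyadic scale, selects the pairs of balls that are far apart for that scale, estimates the angles they determine, and parametrizes the planes close to a line by a smaller Grassmannian and small rotations. A Borel--Cantelli argument then yields the exceptional set, and a second pass through the scales gives injectivity and the H\"older bound outside it.

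We start instead from the inequality to be proved. If $|x-y|\le\lambda\dist(x-y,V)^\alpha$ fails for some $x,y\in A$, then $V$ meets one of the balls
\[
 B\bigl(z,(|z|/\lambda)^{1/\alpha}\bigr),\qquad z\in A-A,\quad z\ne0.
\]
The $5r$-covering lemma reduces this family to a disjoint one, and a single sum over the disjoint balls finishes the proof. The selection of pairs, the angle estimate, the Borel--Cantelli step and the second pass all disappear, and a comparison of volumes replaces the parametrization.

The individual tools are old. Passing to $A-A$ and counting the projections whose kernel meets a ball are customary in work on Ma\~n\'e's theorem; see \cite{BEFN,FO,Olson}. The use of Hausdorff content and of McShane's extension follows \cite{RS}. Lemma \ref{lem:planes} is a form of the content estimate in \cite{RS}, and bounds of this kind go back to Mattila \cite{Mattila75}. Lemma \ref{lem:packing} is the easy half of Tricot's description of upper box dimension by packings \cite{Tricot}. Both lemmas are proved below. Our contribution is to combine them by applying the covering lemma to the balls above, whose radii depend on their centres.

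\section{H\"older graphs through small sets}

\subsection{The dimension of the set of exceptional planes}

We begin with notation, for which \cite{Mattila95} is a general reference. All balls are closed. The Hausdorff content $\HH^w_\infty(E)$ is the infimum of $\sum_i\diam(U_i)^w$ over countable covers $\{U_i\}$ of $E$. It is countably subadditive, and $\HH^w_\infty(E)=0$ implies $\dimh(E)\le w$.

Fix integers $0<k<d$ and put
\[
 g=(k-1)(d-k).
\]
For $V$ in the Grassmannian $G(d,k)$, let $P_V$ be the orthogonal projection onto $V^\perp$, so that $|P_Vz|=\dist(z,V)$. We give $G(d,k)$ the metric $\|P_V-P_W\|$ and the $O(d)$-invariant probability measure $\gamma$. The graph of $f\colon V^\perp\to V$ is the set $\{u+f(u):u\in V^\perp\}$. Constants implied by $\lesssim$ and $\gtrsim$ depend only on $d$, $k$ and $w$.

\begin{theorem}[Rossi--Shmerkin]\label{thm:main}
Suppose that $A\subset\R^d$ is bounded, $\udimb(A)<t<(d-k)/2$ and $g+2t<w<k(d-k)$. Put
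\[
 \alpha=1-\frac{2t}{w-g}.
\]
Then, for all $V\in G(d,k)$ outside a set of Hausdorff dimension at most $w$, the set $A$ lies on the graph of an $\alpha$-H\"older function $V^\perp\to V$.

Consequently, the planes $V$ for which $A$ lies on no H\"older graph over $V^\perp$, of any exponent, form a set of Hausdorff dimension at most $g+2\udimb(A)$.
\end{theorem}

We use three textbook facts.
\begin{enumerate}
\item[(a)] \emph{The $5r$-covering lemma} \cite[Theorem 2.1]{Mattila95}. A family of balls in $\R^d$ with bounded positive radii has a countable disjoint subfamily $\{B(z_i,r_i)\}$ such that the balls $B(z_i,5r_i)$ cover the union of the whole family.
\item[(b)] \emph{McShane's extension} \cite{McShane}. For $0<\alpha\le1$, a real $\alpha$-H\"older function on a subset of a metric space has an $\alpha$-H\"older extension to the whole space.
\item[(c)] \emph{Two volumes} \cite[Chapter 3]{Mattila95}. For $V\in G(d,k)$, $|e|=1$ and $0<\delta\le2$,
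\[
 \gamma(B(V,\delta))\gtrsim\delta^{k(d-k)},\qquad
 \gamma\{W:|P_We|\le\delta\}\lesssim\delta^{d-k}.
\]
\end{enumerate}
Both bounds in (c) come from invariance. The compact $k(d-k)$-dimensional manifold $G(d,k)$ is covered by $\lesssim\delta^{-k(d-k)}$ balls of radius $\delta$, and all such balls have the same measure. The second quantity equals the proportion of the unit sphere lying within $\delta$ of a fixed $k$-plane.

\begin{lemma}\label{lem:planes}
If $w>g$ and $0<r\le|z|$, then
\[
 \HH^w_\infty\{V\in G(d,k):V\text{ meets }B(z,r)\}\lesssim(r/|z|)^{w-g}.
\]
\end{lemma}

\begin{proof}
With $e=z/|z|$ and $\delta=r/|z|$, the set in question is $H_\delta=\{V:|P_Ve|\le\delta\}$. A ball of radius $\delta$ centred in $H_\delta$ lies in $H_{2\delta}$. By (c), a disjoint family of such balls has $\lesssim\delta^{d-k}/\delta^{k(d-k)}=\delta^{-g}$ members. Doubling the radii in a maximal disjoint family gives a cover of $H_\delta$, so $\HH^w_\infty(H_\delta)\lesssim\delta^{-g}\delta^w$.
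\end{proof}

\begin{lemma}\label{lem:packing}
If $A$ is bounded and $\udimb(A)<t$, then there is $M<\infty$ such that $\sum_i r_i^{2t}\le M$ for every disjoint family of balls $B(z_i,r_i)$ with $z_i\in A-A$ and $0<r_i\le1$.
\end{lemma}

\begin{proof}
Fix $\udimb(A)<s<t$. For some $C$ and all $n\ge1$, the set $A$ is covered by at most $C2^{sn}$ sets of diameter at most $2^{-n-1}$. Their pairwise differences cover $A-A$, and each contains at most one $z_i$ with $2^{-n}<r_i\le2^{1-n}$. So $M=\sum_{n\ge1}C^2\,2^{2sn}\,2^{2t(1-n)}$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Rescale so that $\diam(A)\le1$. For $\lambda\ge5$, let $E_\lambda$ be the set of planes $V$ that do not satisfy
\begin{equation}\label{eq:holder}
 |x-y|\le\lambda|P_Vx-P_Vy|^\alpha\qquad\text{for all }x,y\in A.
\end{equation}
If \eqref{eq:holder} holds, then $P_Vx\mapsto x-P_Vx$ is a well-defined $\alpha$-H\"older map $P_V(A)\to V$ with graph $A$, and (b) extends it to $V^\perp$ coordinate by coordinate. Hence the exceptional set lies in every $E_\lambda$.

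By definition, each $V\in E_\lambda$ meets a ball $B(z,r)$ with $0\ne z\in A-A$ and $|z|=\lambda r^\alpha$. For these balls $r\le1$, and so $5r\le|z|$. Apply (a) to the family of all of them. We get a disjoint subfamily $\{B(z_i,r_i)\}$ such that each $V\in E_\lambda$ meets some $B(z_i,5r_i)$. Since $(1-\alpha)(w-g)=2t$, the two lemmas give
\begin{equation}\label{eq:main}
 \HH^w_\infty(E_\lambda)
 \lesssim\sum_i\Bigl(\frac{5r_i}{\lambda r_i^\alpha}\Bigr)^{w-g}
 =\Bigl(\frac5\lambda\Bigr)^{w-g}\sum_i r_i^{2t}
 \le M\Bigl(\frac5\lambda\Bigr)^{w-g}.
\end{equation}
Letting $\lambda\to\infty$ shows that the exceptional set has zero $w$-dimensional content, which proves the first assertion. For the second, let $w\downarrow g+2t$ and then $t\downarrow\udimb(A)$.
\end{proof}

\subsection{H\"older constants and an endpoint case}

The proof of Theorem \ref{thm:main} is complete, and we close with two by-products. The first is \eqref{eq:main} itself: the planes for which $P_V|_A$ has no inverse with $\alpha$-H\"older constant at most $\lambda$ have $w$-dimensional content $\lesssim M\lambda^{-(w-g)}$. The second is that the strict inequality $\udimb(A)<t$ was needed only to bound a packing sum, which can sometimes be done directly.

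\begin{corollary}\label{cor:endpoint}
Let $A\subset\R^d$ have diameter at most $1$, and let $0<t<(d-k)/2$. Suppose that a finite Borel measure $\mu$ satisfies $\mu(B(x,r))\ge r^t$ for all $x\in A$ and $0<r\le1$. Then, for $\gamma$-almost every $V$, the set $A$ lies on the graph of a H\"older function $V^\perp\to V$ of exponent $1-2t/(d-k)$.
\end{corollary}

\begin{proof}
Take disjoint balls $B(x_i-y_i,r_i)$ with $x_i,y_i\in A$ and $0<r_i\le1$. Subtraction maps $B(x_i,r_i/2)\times B(y_i,r_i/2)$ into the $i$th ball, so these products are disjoint. Adding their $\mu\times\mu$ measures gives the conclusion of Lemma \ref{lem:packing} with $M=4^t\mu(\R^d)^2$. The proof of Theorem \ref{thm:main} made no use of the upper bound on $w$, so we may run it with $w=k(d-k)$, for which $\alpha=1-2t/(d-k)$. Finally, a set of zero $k(d-k)$-dimensional content is $\gamma$-null, because $\gamma$ is the normalized Hausdorff measure of that dimension.
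\end{proof}

\begin{remark}
The hypothesis of Corollary \ref{cor:endpoint} allows $\udimb(A)=t$, and the exponent is then the endpoint of Hunt and Kaloshin's range. The Borel--Cantelli argument of \cite{RS} rests on the series $\sum_n2^{2n(s-t)}$, which diverges at $s=t$. The covering lemma avoids this loss, since the balls it selects are disjoint across all scales at once.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGS}
K.~Bara\'nski, Y.~Gutman and A.~\'Spiewak,
\emph{Regularity of almost-surely injective projections in Euclidean spaces},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{27} (2026), 1109--1144.

\bibitem{BEFN}
A.~Ben-Artzi, A.~Eden, C.~Foias and B.~Nicolaenko,
\emph{H\"older continuity for the inverse of Ma\~n\'e's projection},
J. Math. Anal. Appl. \textbf{178} (1993), 22--29.

\bibitem{FO}
C.~Foias and E.~Olson,
\emph{Finite fractal dimension and H\"older--Lipschitz parametrization},
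Indiana Univ. Math. J. \textbf{45} (1996), 603--616.

\bibitem{HK}
B.~R. Hunt and V.~Yu. Kaloshin,
\emph{Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces},
Nonlinearity \textbf{12} (1999), 1263--1275.

\bibitem{Mane}
R.~Ma\~n\'e,
\emph{On the dimension of the compact invariant sets of certain nonlinear maps},
Lecture Notes in Math. 898, Springer, 1981, 230--242.

\bibitem{Mattila75}
P.~Mattila,
\emph{Hausdorff dimension, orthogonal projections and intersections with planes},
Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{1} (1975), 227--244.

\bibitem{Mattila95}
P.~Mattila,
\emph{Geometry of sets and measures in Euclidean spaces},
Cambridge University Press, 1995.

\bibitem{McShane}
E.~J. McShane,
\emph{Extension of range of functions},
Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{Olson}
E.~Olson,
\emph{Bouligand dimension and almost Lipschitz embeddings},
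Pacific J. Math. \textbf{202} (2002), 459--474.

\bibitem{RS}
E.~Rossi and P.~Shmerkin,
\emph{H\"older coverings of sets of small dimension},
J. Fractal Geom. \textbf{6} (2019), 285--299; arXiv:1702.01130.

\bibitem{Tricot}
C.~Tricot,
\emph{Two definitions of fractional dimension},
Math. Proc. Cambridge Philos. Soc. \textbf{91} (1982), 57--74.

\end{thebibliography}

\end{document}
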